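\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{ass}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\indic}{\mathbf{1}}

\begin{document}
\title[]{An elementary proof of identification in a treatment effect model with random coefficients in the selection equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper revisits the theorem of Gautier and Hoderlein that the joint law of a potential outcome and the random coefficients of the selection equation is identified. We give a short constructive proof in which the binomial theorem replaces analytic continuation. The theorem cannot be proved exactly as stated, because two parts of it are false. Its small support version fails even for smooth and bounded coefficients. Its large support version holds for the untreated outcome, and holds for the treated outcome if and only if there are no never-takers.
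\end{abstract}

\maketitle

\section{Introduction}
When individuals choose whether to be treated, a comparison of the treated with the untreated mixes the effect of the treatment with the reasons for the choice. Instruments can separate the two. They are usually combined with the monotonicity condition of Imbens and Angrist (1994), which by Vytlacil (2002) amounts to a selection equation with one additive unobservable. With random coefficients, as in Heckman and Vytlacil (2005), the same change in an instrument can move some individuals into treatment and others out of it. Gautier and Hoderlein (2015) (GH henceforth, first version 2011) study this model. Their main result, Theorem 3.1, identifies the joint law of each potential outcome and the first-stage coefficients. Their average, quantile and distributional effects are derived from it.

The difficulty is that the data reveal one-dimensional projections of the coefficients, and possibly only in a small set of directions. The theorem of Cram\'er and Wold (1936) needs all directions. To obtain the missing ones, GH extend a characteristic function to an entire function of several variables and use uniqueness of analytic continuation. Gaillac and Gautier (2021) use quasi-analytic classes, which allow for heavier tails. Another route goes through the multivariate moment problem, as in Cuesta-Albertos, Fraiman and Ransford (2007), Masten (2018), and Cholaquidis and Hern\'andez-Banadik (2026). It requires moments of the random intercept, which GH do not assume under large support.

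In this paper, we obtain the missing directions by expanding $q^N=(1+(q-1))^N$ and keeping the first terms. The argument involves no derivatives, analytic functions or moment problem, is the same in every dimension, and yields an explicit formula. Beyond basic integration theory, we use only the fact that a finite Borel measure on $\R^L$ is determined by its Fourier transform.

We also determine how much of GH's statement is true. It has a version with a large support condition on one instrument and a version without. We disprove the second. We prove the first, under a condition for the treated outcome which GH regard as a consequence of their assumptions but which can fail when the coefficients have atoms. We then weaken this condition to one which is necessary. The large support version is thereby proved in every case in which it holds.

\section{The Theoretical Setup}
We denote by $F_A$ the CDF of a random vector $A$, by $\indic$ the indicator function, by $\delta_a$ the unit mass at $a$, and by $Z_{2-L}$ the subvector $(Z_2,\dots,Z_L)$ of $Z$. All assumptions and arguments are conditional on $X=x$, for each value $x$ of the control variables, and we drop $x$ from the notation. Since the law of $X$ is observed, identifying $F_{Y_d,\Theta,\Gamma}$ for each $x$ identifies $F_{Y_d,\Theta,\Gamma,X}$.

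\subsection{The model}
After division by the coefficient of $Z_1$, which GH take to be positive, the model is
\begin{align}
Y&=Y_0+(Y_1-Y_0)D,\label{m1}\\
D&=\indic\{\Theta-W^\top\Gamma>T\},\label{m2}
\end{align}
where $T=Z_1+g(Z_{2-L})$, $W=(f_2(Z_2),\dots,f_L(Z_L))$ and $L\ge2$. The potential outcomes $Y_0,Y_1$, the scalar $\Theta$ and the vector $\Gamma=(\Gamma_2,\dots,\Gamma_L)$ are unobserved and may be dependent. Equation \eqref{m2} is equation (2.3) of GH, whose $(\overline{\Theta},\overline{\Gamma}_{2-L},-\overline{Z}_1,\overline{Z}_{2-L})$ is our $(\Theta,\Gamma,T,W)$. As in their theorem, $(T,W)$ is treated as observed. Appendix 1 covers the preliminary recovery of $g$ and the $f_l$.

Let $\W$ be the support of $W$, let $S_w$ be the support of $T$ given $W=w$, and let
$$V_w:=\Theta-w^\top\Gamma,\qquad D_{t,w}:=\indic\{V_w>t\}.$$

\subsection{Identifying Assumptions}
We keep GH's labels for the conditions that we use. Their (A1), integrability of the outcomes, and (A3), $0<\PP(D=1)<1$, are not needed.

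\begin{ass}\label{assA}\
\begin{itemize}
\item[(A2)] $Z$ is independent of $(Y_d,\Theta,\Gamma)$ for $d=0,1$;
\item[(A4)] for all $w\in\W$, the support of $V_w$ is contained in $S_w$.
\end{itemize}
\end{ass}

GH state (A4) given $Z_{2-L}$. Conditioning on $W$ instead can only enlarge the support of $T$. The next assumption combines their Assumptions 2.4 and 2.5.

\begin{ass}\label{assW} One of the following holds:
\begin{itemize}
\item[(I)] $\W=\R^{L-1}$;
\item[(II)] $\W$ has nonempty interior and $\E[e^{R\|\Gamma\|}]<\infty$ for all $R\ge0$.
\end{itemize}
\end{ass}

By (A2), for $w\in\W$ and $t\in S_w$,
\begin{equation}\label{data}
p_d(y|t,w):=\PP(Y\le y,D=d\,|\,T=t,W=w)=\PP(Y_d\le y,D_{t,w}=d).
\end{equation}
Following GH, the data consist of the law of the instruments and the functions \eqref{data} at all these points. A parameter is identified if it is the same for all structures which satisfy the assumptions and generate the data. Appendix 2 treats the case where \eqref{data} is known only almost everywhere.

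For the treated outcome, we also consider the condition
\begin{itemize}
\item[(A5)] $\inf\{\PP(D=0\,|\,T=t,W=w):\ w\in\W,\ t\in S_w\}=0$.
\end{itemize}
In the discussion following their Assumption 2.2, GH present this property as implied by (A4). It is, unless for every $w$ the set $S_w$ has a smallest point and $V_w$ has an atom there. In particular, (A5) is automatic if $(\Theta,\Gamma)$ has a density or if some $S_w$ is unbounded below.

\section{Marginals of Potential Outcomes}
\subsection{Identification Under Large Support}
The following is GH's theorem under (A4), with (A5) made explicit.

\begin{theorem}\label{main}
Under Assumptions \ref{assA} and \ref{assW}, $F_{Y_0,\Theta,\Gamma}$ is identified. If (A5) holds, $F_{Y_1,\Theta,\Gamma}$ is also identified.
\end{theorem}

The proof, in Appendix 3, has three steps. Variation in $T$ gives
$$\varphi_s(w):=\E\left[\indic\{Y_d\le y\}e^{isV_w}\right]$$
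for $w\in\W$. Under (II), the binomial theorem gives it everywhere else. For an interior point $w_0$ of $\W$ and any $h\in\R^{L-1}$,
\begin{equation}\label{newton}
\varphi_s(w_0+h)=\lim_{n\to\infty}\sum_{k=0}^{n}\binom{n^2}{k}\sum_{j=0}^k(-1)^{k-j}\binom kj\varphi_s\left(w_0+\frac{jh}{n^2}\right),
\end{equation}
and the points on the right are within $\|h\|/n$ of $w_0$. Uniqueness of the Fourier transform then concludes.

The first and last steps follow GH, as does the idea of holding $s$ fixed so that $\Theta$ needs no moments. The role of $T$ is that of the special regressor in Lewbel (2007), and the use of (A5) rests on the bounds of Manski (1990). The simplification lies in the middle step. Formula \eqref{newton} is Newton's forward difference formula with a shrinking step. Related devices are Hille's finite difference form of Taylor's theorem (Feller (1971), Chapter VII) and the prediction of band-limited signals by differences (Mugler and Splettst\"osser (1986)). To our knowledge, it has not been used for this identification problem.

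\subsection{The Role of Never-takers}
In the three examples below there is no $X$, $g=0$, $f_l(z)=z$, and $W$ is standard normal. The vector $(Y_0,Y_1,\Theta,\Gamma)$ is bounded and independent of the instruments, $\E[\Gamma_l]=1$, and $0<\PP(D=1)<1$. Hence (I) and (II) both hold, as do GH's sign restriction, their normalizations and (A1)--(A3).

\medskip
\noindent{\bf Example NT: (A4) does not suffice for the treated outcome.}
Let $L=2$ and $T=\tau-W$, with $\tau$ uniform on $[0,1]$ and independent of $W$. Let $\Gamma=1$, and let $\Theta$ equal $0$ or $1$ with probability $1/2$ each. Then $V_w\in\{-w,1-w\}$ and $S_w=[-w,1-w]$, so (A4) holds. Since $D=\indic\{\Theta>\tau\}$, individuals with $\Theta=0$ are never treated. With $Y_0=0$ and $Y_1=b\indic\{\Theta=0\}$, the data do not depend on $b$, while the average treatment effect is $b/2$.\hfill$\square$

\medskip
This is the only way in which the large support version can fail. Define the set of never-takers by
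$$\mathcal N:=\{(\theta,\gamma):\ \theta-w^\top\gamma\le t\ \text{ for all }w\in\W,\ t\in S_w\}.$$

\begin{theorem}\label{sharp}
Under Assumptions \ref{assA} and \ref{assW}, $F_{Y_1,\Theta,\Gamma}$ is identified if and only if $\PP((\Theta,\Gamma)\in\mathcal N)=0$.
\end{theorem}

\subsection{Failure of Identification Under Small Support}
GH also state their theorem with (A4) replaced by a condition (A4'). It requires that the first stage have no unknown functions, that $\E[e^{R|\Theta|}]<\infty$ for all $R\ge0$, and that each $S_w$ have nonempty interior. This version is false. Both examples below satisfy (A4').

\medskip
\noindent{\bf Example SS1: Individuals out of reach of the instruments.}
Let $L=2$, and let $T$ be uniform on $[-1,1]$ and independent of $W$. Let $(\Theta,\Gamma)$ equal $(0,2)$ or $(a,0)$ with probability $1/2$ each, where $a>1$. Let $Y_1=0$ and $Y_0=b\indic\{\Gamma=0\}$. Individuals of the second type are always treated, so $Y=0$ and the data depend on neither $a$ nor $b$. Thus neither $F_{\Theta,\Gamma}$ nor the average treatment effect $-b/2$ is identified.\hfill$\square$

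\medskip
Excluding atoms, always-takers and never-takers does not help. The next example is an instance of nonuniqueness in the interior problem of tomography (Natterer (1986), Chapter VI).

\medskip
\noindent{\bf Example SS2: Smooth coefficients.}
Let $L=3$, $W=(Z_2,Z_3)$, $Y_0=Y_1=0$ and $T=\tau-Z_2-Z_3$, with $\tau$ uniform on $[-1,1]$ and independent of $W$. Let $(\Theta,\Gamma)=(0,1,1)+\rho U$, where $U$ is uniform on the unit sphere of $\R^3$, and $\rho$ is independent of $U$ with a smooth density supported in $[1,2]$. Then $D=\indic\{\rho\,U^\top(1,-W)>\tau\}$. By Archimedes' theorem, $U^\top u$ is uniform on $[-\|u\|,\|u\|]$ for every $u\neq0$. Therefore
$$\PP(D=1\,|\,\tau,W)=\frac12-\frac{\tau\,\E[1/\rho]}{2\sqrt{1+\|W\|^2}}.$$
All laws of $\rho$ with the same $\E[1/\rho]$ generate the same data, and they give different laws of $(\Theta,\Gamma)$.\hfill$\square$

\medskip
The reason is that exponential moments make the characteristic function of $V_w$ analytic, whereas it is the CDF that is observed on an interval. A valid substitute for (A4) and (A5), in the spirit of Gautier (2020), is that each $S_w$ contain an interval and that $t\mapsto\PP(Y_d\le y,V_w\le t)$ be real analytic on $\R$. By \eqref{data}, this function is then known on an interval up to an additive constant, hence on $\R$, and its limit $0$ at $-\infty$ fixes the constant. Steps 2 and 3 of the proof of Theorem \ref{main} apply unchanged.

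\section*{Appendix 1: Modifications When the First Stage Has Unknown Functions}
For completeness, we recover $g$ and the $f_l$, along the lines of Theorem 2.1 in GH. Take (A4) and the data conditional on $Z_{2-L}$. Impose GH's normalizations: $g(Z_{2-L})$, $f_l(Z_l)$ and $\Gamma_l$ are integrable, $\E[g(Z_{2-L})|Z_l]=0$, $\E[f_l(Z_l)]=0$ and $\E[\Gamma_l]=1$.

Let $U_z:=\Theta-g(z)-\sum_l\Gamma_lf_l(z_l)$ and $M:=g+\sum_lf_l$. On the conditional support of $Z_1$, we have $F_{U_z}(t)=\PP(D=0|Z_1=t,Z_{2-L}=z)$, and (A4) extends this to all $t$ as in \eqref{fill} below. By Fubini's theorem,
$$\int_\R\left(F_{U_z}(t)-F_{U_{z'}}(t)\right)dt=\E[U_{z'}-U_z]=M(z)-M(z').$$
Since $\E[M(Z_{2-L})]=0$, the function $M$ is identified.

Splitting $M$ requires some restriction on the dependence between instruments. If $Z_2=Z_3$, for example, $(f_2,\Gamma_2)$ and $(f_3,\Gamma_3)$ can be exchanged. Either of the following conditions suffices.
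\begin{itemize}
\item[(a)] $\E[f_k(Z_k)|Z_l]=0$ for $k\ne l$, which GH's argument uses tacitly. Then $f_l(Z_l)=\E[M(Z_{2-L})|Z_l]$.
\item[(b)] $g(Z_{2-L})$ and the $f_l(Z_l)$ are square integrable, and the product of the laws of $Z_2,\dots,Z_L$ is absolutely continuous with respect to their joint law. For two decompositions of $M$, the function $\sum_l(f_l-\tilde f_l)=\tilde g-g$ is orthogonal to itself, so it vanishes a.s. It then vanishes under the product law, where its terms are independent and centered. So each term vanishes.
\end{itemize}
In both cases the $f_l$ and $g=M-\sum_lf_l$ are identified outside a null set. This set is harmless in Theorem \ref{main}. Step 1 of its proof can be run at each remaining value of $Z_{2-L}$, which gives the continuous function $\varphi_s$ on a dense subset of $\W$.

\section*{Appendix 2: Conditional Probabilities Known Almost Everywhere}
Suppose that only the law of $(Y,D,T,W,X)$ is known. Atoms at the boundary of $S_w$ then matter for both outcomes: in Example NT, individuals with $\Theta=1$ are treated almost surely. Theorem \ref{main} holds for $d=0,1$, without (A5), if we assume that for almost every $w$ no atom of $V_w$ lies on the boundary of $S_w$.

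To see this, take two structures with the same law of the observables, and fix $d$ and a rational $y$. Let $G(t)$ be the difference between their values of $\PP(Y_d\le y,D_{t,w}=d)$. For almost every $w$ (and $x$), $G$ vanishes on a dense subset of $S_w$. It is right-continuous, and continuous at the boundary points of $S_w$, so it vanishes on $S_w$. By (A4), it is constant on each component of $\R\setminus S_w$, and each component has an endpoint on the boundary of $S_w$. Hence $G=0$. The two structures thus have the same $\varphi_s$ on a dense subset of $\W$, and by continuity on $\W$. Steps 2 and 3 below conclude.

\section*{Appendix 3: Proofs}
\noindent{\bf Proof of Theorem \ref{main}.}
Fix $d$ and $y$. It suffices to identify the finite measure $\mu(A):=\PP(Y_d\le y,(\Theta,\Gamma)\in A)$ on $\R^L$. Note that $\varphi_s(w)=\int e^{is(\theta-w^\top\gamma)}d\mu(\theta,\gamma)$.

\smallskip
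\noindent\emph{Step 1: $\varphi_s$ is identified on $\W$.} Let $H(t):=\PP(Y_d\le y,V_w\le t)$. By \eqref{data}, for $t\in S_w$,
$$H(t)=p_0(y|t,w)\ \text{ if }d=0,\qquad H(t)=\PP(Y_1\le y)-p_1(y|t,w)\ \text{ if }d=1.$$
Since $0\le H(t)\le\PP(D=0|T=t,W=w)$, (A5) gives $\PP(Y_1\le y)=\sup_{t,w}p_1(y|t,w)$. So $H$ is known on $S_w$. By (A4), $V_w$ lies in the closed set $S_w$ a.s. Hence, for all $t\in\R$,
\begin{equation}\label{fill}
H(t)=\sup\{H(t'):\ t'\in S_w,\ t'\le t\},\qquad \sup\emptyset:=0.
\end{equation}
This gives $\varphi_s(w)=\int e^{ist}dH(t)$.

\smallskip
\noindent\emph{Step 2: $\varphi_s$ is identified on $\R^{L-1}$.} Under (I) there is nothing to prove. Under (II), let $w_0$ be interior to $\W$ and let $h\in\R^{L-1}$. Put $a=-sh^\top\gamma$, $N=n^2$ and $q=e^{ia/N}$. Because $|q-1|\le|a|/N$ and $\binom Nk\le N^k/k!$, the binomial expansion of $q^N=(1+(q-1))^N$ gives
$$\left|q^N-\sum_{k=0}^n\binom Nk(q-1)^k\right|\le\sum_{k>n}\frac{|a|^k}{k!}.$$
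The right-hand side tends to $0$ and is at most $e^{|a|}$, which is $\mu$-integrable by (II). Multiply the difference on the left by $e^{is(\theta-w_0^\top\gamma)}$ and integrate against $\mu$. Each power $q^j$ becomes $\varphi_s(w_0+jh/N)$, so dominated convergence yields \eqref{newton}. For large $n$, all points on the right of \eqref{newton} are in $\W$.

\smallskip
\noindent\emph{Step 3: $\mu$ is identified.} For $s\ne0$, the Fourier transform of $\mu$ at $(s,u)$ is $\varphi_s(-u/s)$. By continuity it is known on $\R^L$, and it determines $\mu$.\hfill$\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{sharp}.}
If $\PP((\Theta,\Gamma)\in\mathcal N)>0$, replace $Y_1$ by $Y_1+\indic\{(\Theta,\Gamma)\in\mathcal N\}$. This changes $F_{Y_1,\Theta,\Gamma}$ and preserves the data and the assumptions.

Conversely, suppose that two structures generate the same data but, for $d=1$ and some $y$, different measures $\mu$ and $\mu'$. By Theorem \ref{main} they have the same $F_{\Theta,\Gamma}$, and we show that it gives positive mass to $\mathcal N$. Let $\sigma:=\mu-\mu'$ and $c:=\sigma(\R^L)$. The preceding proof uses (A5) only to find the total mass of $\mu$. So $c\ne0$, and by symmetry we take $c>0$.

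For $\xi=(\theta,\gamma)$, write $v_w(\xi):=\theta-w^\top\gamma$. By \eqref{data}, $\sigma\{v_w\le t\}=c$ for all $w\in\W$ and $t\in S_w$. Hence $S_w$ is bounded below and has a smallest point $m(w)$. By (A4),
\begin{equation}\label{dirac}
\sigma\circ v_w^{-1}=c\,\delta_{m(w)}\qquad\text{for all }w\in\W.
\end{equation}
For $\xi\ne\xi'$, the set $\{w:v_w(\xi)=v_w(\xi')\}$ is Lebesgue null. By Fubini's theorem, for Lebesgue almost every $w$, the measure $|\sigma|\otimes|\sigma|$ gives no mass to $\{(\xi,\xi'):\xi\ne\xi',\ v_w(\xi)=v_w(\xi')\}$. Call such $w$ generic. For generic $w\in\W$, \eqref{dirac} gives
$$c^2=(\sigma\otimes\sigma)\{v_w(\xi)=v_w(\xi')\}=\sum_\xi\sigma(\{\xi\})^2,$$
so $\sigma$ has an atom $\xi_0$. For every generic $w\in\W$, we have $\sigma\{v_w=v_w(\xi_0)\}=\sigma(\{\xi_0\})\ne0$, and so $m(w)=v_w(\xi_0)$.

Thus $\mu$ and $\mu'+c\,\delta_{\xi_0}$ have the same $\varphi_s$ at all generic points of $\W$, and by continuity on the interior of $\W$. By Steps 2 and 3, these two measures are equal. Now \eqref{dirac} gives $v_w(\xi_0)=m(w)$ for every $w\in\W$. Hence $\xi_0\in\mathcal N$, and $\PP((\Theta,\Gamma)=\xi_0)\ge c>0$.\hfill$\square$

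\end{document}
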